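# Constrained Existence of Randomised Equilibria with ω-Regular Boolean Objectives Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider turn-based multiplayer games on finite graphs, without chance moves, in which each player wins or loses according to an ω-regular objective. With pure strategies, the constrained existence problem is decidable for Nash equilibria, subgame perfect equilibria and weak subgame perfect equilibria. We prove that with randomised strategies it is undecidable, for all three notions and all classical objectives. For Reachability objectives, one cannot even decide whether some equilibrium lets every player win with probability at least 1/2. Undecidability persists for finite-memory strategies. It also holds for one fixed game, with only the thresholds as input. In contrast, randomisation does not change the answer when all thresholds are 0 or 1. The proof rests on a gadget in which finitely many equations on the distribution of outcomes control infinitely many random choices.

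## 1 Introduction

Reactive synthesis is usually phrased as a zero-sum game between a system and a hostile environment. When the components have goals of their own, one turns to *multiplayer graph games* and looks for an equilibrium. A *Nash equilibrium* (NE) resists unilateral deviations at the start of the game. A *subgame perfect equilibrium* (SPE) resists them after every history. A *weak SPE* [6] resists, after every history, the deviations that change finitely many decisions.

In turn-based games with ω-regular objectives these equilibria always exist [15]. The algorithmic question is therefore *constrained existence*: is there an equilibrium whose payoff lies between two given thresholds? For pure strategies much is known. Ummels treated NEs [16], and Brihaye, Bruyère, Goeminne and Raskin treated weak SPEs [5]. The complexity for SPEs was later determined for Parity objectives [4] and for more general preferences [7].

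Pure strategies, however, allow no compromise between incompatible objectives. Randomised strategies do, and the thresholds then bound winning probabilities. This version is known to be undecidable once the model is extended with chance vertices [18], numerical rewards [19] or simultaneous moves [3]. To our knowledge, its status in the basic model, which is that of [5], was unknown.

**Main contributions.** We show that none of these extensions is needed.

- Constrained existence of randomised NEs, weak SPEs and SPEs is **undecidable**, and not even recursively enumerable, for each of the nine classes of objectives studied in [5]. The only fractional threshold needed is 1/2, and only four players ever move.
- The problem is undecidable for **one fixed game** with rational thresholds as input. It is also undecidable for **finite-memory** strategies.
- These results follow from a **representation theorem**: equilibria can encode any system of polynomial equations in which some unknowns range over a Cantor set.

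**Related work and additional contributions.** In the reductions of [18, 19], a player can threaten to leave for an intermediate payoff, and such threats dictate the probabilities used by the others. Hansen and Sølvsten [11] encode polynomial equations in acyclic games by the same means. These constructions need few players: fourteen in [19], ten in [18], and five in the variant of [8]. Our fixed game has many more.

Such threats are unavailable here, since by determinacy a player can secure only 0 or 1. In fact almost every outcome of a randomised equilibrium is the outcome of a pure one (Theorem 5). So the question shown undecidable in [18], whether one player can win almost surely in some equilibrium, is decidable in our model. Purification results of this kind go back to [17, 18]. We include a proof that covers weak SPEs, using for SPEs a Prover–Challenger game in the style of [9, 4].

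What remains is that a player who randomises must be indifferent. The main new step, Lemma 8, turns this weak local condition into a rigid global one. It uses two ideas from the bi-martingales of Aumann and Hart [2]: the product of two coordinates is a martingale, and the process can circle a rectangle forever.

Our coding of computations by digits is in the tradition of [12]. The first-order theory of the real field with a self-similar Cantor set is known to be undecidable [10]. We need a bounded equational version, which we prove as a tool and do not claim as a contribution.

**Structure of the paper.** Section 2 defines the games and the problem. Section 3 studies the outcomes and payoffs of randomised equilibria. Section 4 derives the decidability and undecidability results. Section 5 lists open questions.

## 2 Preliminaries

This section recalls the model of [5], adds randomised strategies, and states the problem.

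**Multiplayer Boolean games.** A *Boolean game* is a tuple $\mathcal G=(\Pi,V,(V_i)_{i\in\Pi},E,(\mathrm{Gain}_i)_{i\in\Pi})$. Here $\Pi$ is a finite set of players, $(V,E)$ is a finite directed graph without dead ends, and $V$ is the disjoint union of the sets $V_i$. *Plays* and *histories* are the infinite and finite paths from an initial vertex $v_0$. The function $\mathrm{Gain}_i$ is the indicator of an ω-regular set of plays, the *objective* of player $i$. A player who owns no vertex is an *observer*.

The *classical objectives* are Reachability, Safety, Büchi, Co-Büchi, Parity, Explicit Muller, Muller, Rabin and Streett. Our lower bounds use only a special case. A *sink* is a vertex whose only outgoing edge is a self-loop. In a *terminal game*, each player $i$ has a set $F_i$ of sinks, and he wins a play that reaches a sink exactly when this sink is in $F_i$. The other plays follow one of two conventions.

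- They are lost by everybody. The objective is then to visit $F_i$, or equivalently to stay in $F_i$ eventually. It belongs to every classical class other than Safety.
- They are won by everybody. The objective is then the Safety objective of avoiding the sinks outside $F_i$.

Statements about terminal games hold under both conventions unless we say otherwise.

A *(randomised) strategy* $\sigma_i$ maps each history ending in $V_i$ to a probability distribution on the successors of its last vertex. It is *pure* if all these distributions are Dirac. It is *finite-memory* if the distribution depends only on the current vertex and on the state of a deterministic finite automaton that reads the history.

A profile $\sigma=(\sigma_i)_{i\in\Pi}$ and a history $h$ define a probability measure $\mathbb P^\sigma_h$ on the plays extending $h$. We put $u^\sigma_i(h)=\mathbb P^\sigma_h(\mathrm{Gain}_i=1)$, and omit $\sigma$ when it is clear. The *payoff* of $\sigma$ is $(u_i(v_0))_{i\in\Pi}$.

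**Solution concepts.** A strategy $\sigma'_i$ is *profitable at $h$* if $u_i^{(\sigma'_i,\sigma_{-i})}(h)>u_i^\sigma(h)$.

**Definition 1 (Equilibria).** A profile is an *NE* if no strategy is profitable at $v_0$, and an *SPE* if no strategy is profitable at any history. *Weak NEs* and *weak SPEs* are defined likewise, considering only strategies $\sigma'_i$ that differ from $\sigma_i$ on finitely many histories.

Of these four notions, SPE is the strongest and weak NE the weakest.

**Lemma 2 (Indifference).** *Let $\sigma$ be a weak NE. If $h$ ends in $V_i$ and $hv$ has positive probability, then $u_i(hv)=u_i(h)$.*

*Proof.* The number $u_i(h)$ is the average of the numbers $u_i(hv')$ under $\sigma_i(h)$. If they are not all equal on the support, one of them exceeds $u_i(h)$. Choosing that successor at $h$ is profitable at $v_0$, because $h$ has positive probability. ∎

**Example 3 (The square).** The *square* is the following terminal game. Player 3 moves from $q$ to $q_a$, with $a\in\{0,1\}$. Player 0 then moves to a sink $t_{ab}$, with $b\in\{0,1\}$. Player 0 owns all sinks and wins at all of them, and
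$$F_1=\{t_{11}\},\qquad F_2=\{t_{00}\},\qquad F_3=\{t_{11},t_{01}\}.$$

Let $\mathrm{sq}(p,s)$ be the profile that picks $a=1$ with probability $p$ and then, whatever $a$ is, $b=1$ with probability $s$. Both movers are indifferent, so this is an SPE. Players 1 and 2 receive
$$\bigl(ps,\ (1-p)(1-s)\bigr).$$

Conversely, suppose that a weak NE of a larger game enters a square after a history of positive probability. If player 3 uses both edges, Lemma 2 shows that $b=1$ has the same probability at $q_0$ and at $q_1$. Hence in all cases the conditional distribution on the four sinks is that of some $\mathrm{sq}(p,s)$.

In particular, players 1 and 2 can receive $(1,0)$, $(0,1)$ or $(\frac14,\frac14)$, but not $(\frac12,\frac12)$.

**Constraint problem.** Fix one of the notions NE, weak SPE and SPE.

**Definition 4 (Constraint problem).** Given $(\mathcal G,v_0)$ and rational thresholds $x,y\in[0,1]^\Pi$, decide whether some equilibrium satisfies $x_i\le u_i(v_0)\le y_i$ for all $i$.

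Table 1 summarises the situation for all three notions and all classical objectives.

| Thresholds | Pure strategies | Randomised strategies |
|---|---|---|
| in $\{0,1\}$ | decidable [5, 15, 16] | same answer as for pure strategies (Corollary 9) |
| in $\{0,\frac12,1\}$, or rational | decidable, by rounding | **undecidable** (Theorem 10) |

*Table 1: The constraint problem in Boolean games.*

## 3 Characterization

We first show that randomisation creates essentially no new equilibrium outcomes. We then show that the probabilities with which outcomes can be combined obey very complicated constraints.

**Outcomes of randomised equilibria.**

**Theorem 5.** *Let $\sigma$ be an NE (resp. weak SPE, SPE) of a Boolean game. Almost every play under $\sigma$ is the outcome of a pure NE (resp. weak SPE, SPE).*

*Proof.* Call a play $\rho$ extending $h$ *typical from $h$* if every prefix $g$ of $\rho$ that extends $h$ satisfies two conditions: $\mathbb P_h(g)>0$, and every player $i$ with $u_i(g)=1$ wins $\rho$. There are countably many histories, so $\mathbb P_h$-almost every play is typical from $h$.

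Fix $\rho$ typical from $v_0$. We build a pure equilibrium with outcome $\rho$. It suffices to rule out pure deviations, since a randomised deviation is a mixture of pure ones. We use the determinacy of zero-sum games of perfect information with Borel objectives [13].

*NE.* Suppose that $i$ loses $\rho$, and let $g$ be a prefix of $\rho$. Then $u_i(g)<1$ and $g$ has positive probability, so $i$ cannot force a win from $g$. By determinacy the others can force him to lose. They follow $\rho$, and use this strategy if $i$ is the first to leave $\rho$ and does so at $g$.

*Weak SPE.* We attach to each history a *plan*, which is a play typical from that history, and all players follow the current plan. The first plan is $\rho$, and a plan is kept as long as it is followed.

Suppose that $i$ leaves the plan at $g$ by moving to $v$. If he wins the plan, the new plan is any play typical from $gv$. If he loses it, then $u_i(g)<1$. Also $u_i(gv)\le u_i(g)$, because $\sigma$ is a weak SPE. So we can choose a new plan that he loses. A player who loses the current plan therefore still loses after finitely many deviations.

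*SPE.* We choose the new plans more carefully. In the zero-sum game $\Gamma_i(h)$, Prover extends $h$ one edge at a time. At vertices of $V_i$, Challenger may replace the proposed edge by another one. Prover wins if both of the following hold:

- player $i$ loses the resulting play;
- if there are finitely many replacements, the play is typical from the history produced by the last one (from $h$, if there is none).

This condition is Borel. Suppose that Challenger has a winning strategy, and let Prover draw his proposals according to $\sigma$. After each replacement the play follows $\sigma$ until the next one, so the second condition holds almost surely. Hence $i$ wins almost surely.

Player $i$ can reproduce this against $\sigma_{-i}$ by drawing in advance a proposal for each of his histories. By Fubini's theorem, some fixed draw yields a strategy that wins almost surely. As $\sigma$ is an SPE, $u_i(h)=1$. By determinacy, Prover thus wins $\Gamma_i(h)$ whenever $u_i(h)<1$.

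Now suppose that $i$ leaves, by the move $gv$, a plan that he loses. If that plan came from a strategy of Prover against $i$, we treat the move as a replacement and keep the strategy. Otherwise we start a winning strategy of Prover in $\Gamma_i(gv)$. The new plan is the play obtained if no further replacement occurs. It is typical from $gv$ and lost by $i$.

If a player loses the current plan and deviates alone, the resulting play is consistent with one winning strategy of Prover against him. So he loses it. ∎

**Payoffs of randomised equilibria.** By Theorem 5, equilibrium payoffs are convex combinations of pure equilibrium payoffs. By Example 3, not all combinations occur. To show how intricate the set of those that do can be, we use the following systems. For $S\subseteq\{1,2,\dots\}$ let
$$[\![S]\!]=\sum_{n\in S}4^{-n}\ \in[0,\tfrac13].$$

**Definition 6 (Cantor system).** A *Cantor system* is a finite system of polynomial equations with rational coefficients and unknowns in $[0,1]$. Some unknowns, the *set unknowns*, must be of the form $[\![S]\!]$. A solution is *periodic* if all its sets $S$ are ultimately periodic.

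Call a profile *fair* if it gives exactly $\frac12$ to every observer.

**Theorem 7 (Representation).** *Given a Cantor system with a distinguished unknown $\eta$, one can compute a terminal game, a set $A$ of sinks and an integer $N\ge1$ such that:*

1. *All players other than $0,1,2,3$ are observers. They come in pairs with complementary sets of winning sinks.*
2. *For every solution there is a fair SPE that reaches a sink almost surely, reaches $A$ with probability $\eta/N$, and gives at least $\frac12$ to every player. It is finite-memory if the solution is periodic.*
3. *Every fair weak NE reaches a sink almost surely, and there is a solution in which $\eta/N$ is its probability of reaching $A$. This solution is periodic if the profile is finite-memory.*

Squares will provide multiplication. The set unknowns need a second gadget.

**The ladder.** The *ladder* is a cycle $\ell_1\to\ell_2\to\dots\to\ell_5\to\ell_1$, entered at $\ell_1$. Each $\ell_j$ has one more edge, its *exit*, leading to its own copy $Q_j$ of the square.

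We write payoff pairs of players 1 and 2 in the coordinates
$$\langle X,Y\rangle=\Bigl(\frac{X+5}{50},\frac{Y+5}{50}\Bigr).$$
Table 2 gives the owner of each $\ell_j$. It also lists points $e^j$, half-lines $R_j$ and two rows of probabilities. These are used in the analysis and are not part of the game.

| $j$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| owner of $\ell_j$ | 1 | 2 | 2 | 1 | 2 |
| $e^j$ | $\langle0,-4\rangle$ | $\langle-1,1\rangle$ | $\langle-3,2\rangle$ | $\langle1,6\rangle$ | $\langle4,0\rangle$ |
| $R_j$ | $X=0,\ Y\ge0$ | $Y=1,\ X\ge0$ | $Y=2,\ X\ge0$ | $X=1,\ Y\le2$ | $Y=0,\ X\le1$ |
| low tour | 1/5 | 1/2 | 0 | 1/6 | 1/4 |
| high tour | 1/3 | 0 | 1/4 | 1/3 | 1/4 |

*Table 2: The ladder. The last two rows are exit probabilities.*

Let $\mu^j_{ab}$ denote the probability of the sink $t_{ab}$ of $Q_j$. The *ladder equations* have further unknowns $p_j,s_j,c\in[0,1]$:

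$$\bigl(p_js_j,\ (1-p_j)(1-s_j)\bigr)=e^j\qquad(1\le j\le5),\tag{L1}$$

$$\sum_j\mu^j_{11}=\sum_j\mu^j_{00}=\tfrac1{10},\tag{L2}$$

$$\sum_{j,a,b}(a-p_j)^2(b-s_j)^2\,\mu^j_{ab}=\tfrac1{100},\tag{L3}$$

$$\sum_{a,b}\mu^2_{ab}=\tfrac85\,c.\tag{L4}$$

The equations (L1) are solvable. Indeed, for $e^j=(\alpha,\beta)$, the polynomial $t^2-(1+\alpha-\beta)t+\alpha$ takes the positive values $\alpha$ and $\beta$ at $0$ and $1$. It is negative at $\frac12$ because $\alpha+\beta<\frac12$. Its two roots can serve as $p_j,s_j$. Moreover, every solution has $0<p_j,s_j<1$, since $\alpha,\beta>0$.

The idea is that (L3) is the equality case of an inequality. It forces the payoff $e^j$ *every time* exit $j$ is used. Indifference then confines the payoffs along the cycle to the two circuits of Figure 1, and each choice of circuit writes one digit of $c$.

```
                            e4
                             :
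   e3 ....... <0,2> -----> <1,2>
                ^            |
                |            v
        e2 .. <0,1> -----> <1,1>
                ^            |
                |            v
              <0,0> <----- <1,0> ....... e5
                :
               e1
```
*Figure 1: Using exit $j$ pushes the continuation payoff away from $e^j$.*

**Lemma 8.**

1. *Let $\sigma$ be a weak NE of a terminal game containing the ladder, and suppose that it reaches a sink almost surely. Let $h_0$ be a history of positive probability that has just entered the ladder. If the distribution $\mu$ conditional on $h_0$ satisfies (L1)–(L4), then $c=[\![S]\!]$ for some $S$. If $\sigma$ is finite-memory, then $S$ is ultimately periodic.*
2. *For every $S$, the ladder has an SPE that reaches a sink almost surely and satisfies (L1)–(L4) with $c=[\![S]\!]$. It is finite-memory if $S$ is ultimately periodic.*

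*Proof of Part 1.* Let $h_k$ extend $h_0$ by $k$ steps along the cycle, and let $\ell_{j_k}$ be its last vertex. Let $m_k=\mathbb P_{h_0}(h_k)$, and let $w_k=m_k-m_{k+1}$ be the probability of exiting at step $k$. Then $m_0=1$ and $m_k\to0$.

Let $z_k$ be the payoff pair of players 1 and 2 at $h_k$, and $d_k$ their payoff pair after exiting at step $k$. By (L2), $z_0=\langle0,0\rangle$. We also have
$$m_kz_k=w_kd_k+m_{k+1}z_{k+1}.\tag{1}$$

*Step 1: the exits have the prescribed payoffs.* Let $\pi(\alpha,\beta)=\alpha\beta$. If $w_k$ and $m_{k+1}$ are both positive, Lemma 2 shows that $z_k,d_k,z_{k+1}$ agree in the coordinate of the owner of $\ell_{j_k}$. They lie on a line parallel to an axis, and $\pi$ is affine on such a line. Hence
$$m_k\pi(z_k)=w_k\pi(d_k)+m_{k+1}\pi(z_{k+1}).$$
This also follows from (1) when one of the weights is zero. Summing over $k$ gives
$$\sum_k w_k\,\pi(d_k)=\pi(z_0)=\tfrac1{100}.\tag{2}$$

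Suppose that $w_k>0$, and let $j=j_k$. By Example 3, the square entered at step $k$ has the distribution of some $\mathrm{sq}(p,s)$. So $\pi(d_k)=p(1-p)\,s(1-s)$. The contribution of step $k$ to the left side of (L3) is
$$w_k\,\bigl[p(1-p)+(p-p_j)^2\bigr]\,\bigl[s(1-s)+(s-s_j)^2\bigr].$$

Both brackets are positive, since $0<p_j,s_j<1$. The contribution is therefore at least $w_k\pi(d_k)$, with equality exactly when $(p,s)=(p_j,s_j)$. By (2) and (L3), equality holds for all such $k$. Thus $d_k=e^{j_k}$ whenever $w_k>0$.

*Step 2: the payoffs stay on the half-lines.* Call step $k$ a *move of type $j$* if $w_k>0$ and $j_k=j$. Let $L_j$ be the line containing $R_j$. It consists of the points that agree with $e^j$ in the coordinate of the owner of $\ell_j$. Let $R=\bigcup_jR_j$. From Table 2, $R$ contains no $e^j$, we have $R\cap L_j=R_j$, and $R_j$ points away from $e^j$.

We show by induction that $m_k>0$ and $z_k\in R$. A step that is not a move changes neither $m_k$ nor $z_k$. At a move of type $j$ we have $z_k\ne e^j$, so (1) gives $m_{k+1}>0$. Lemma 2 gives $z_k\in L_j$, hence $z_k\in R_j$. Now (1) reads
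$$m_{k+1}(z_{k+1}-e^j)=m_k(z_k-e^j).\tag{3}$$
So $z_{k+1}$ lies strictly further along $R_j$.

*Step 3: the payoffs circle.* If all moves after some step had the same type $j$, then $m_k|z_k-e^j|$ would eventually be a positive constant by (3). This is impossible, since $m_k\to0$ and $z_k$ is bounded. The sequence of moves therefore splits into infinitely many finite *phases*, the maximal blocks of moves of one type.

A phase ends on two different lines $L_j$, hence at a *corner* $\langle X,Y\rangle$ with $X\in\{0,1\}$ and $Y\in\{0,1,2\}$. So each phase leads from a corner to a later corner of its half-line, and vertical and horizontal phases alternate. This leaves the following possibilities.

- From $\langle0,0\rangle$, type 5 has no later corner. The phase has type 1 and ends at $\langle0,1\rangle$ or $\langle0,2\rangle$.
- The next phase has type 2 and ends at $\langle1,1\rangle$, or has type 3 and ends at $\langle1,2\rangle$, respectively.
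- The next phase has type 4. It cannot end at $\langle1,1\rangle$, from which type 2 has no later corner. So it ends at $\langle1,0\rangle$.
- The next phase has type 5 and returns to $\langle0,0\rangle$.

Call these four phases a *low tour* if type 2 is used, and a *high tour* otherwise. By (3), a phase of type $j$ multiplies $m_k$ by the ratio of its initial and final distances to $e^j$. A low tour and a high tour thus multiply it by
$$\tfrac45\cdot\tfrac12\cdot\tfrac56\cdot\tfrac34=\tfrac14\qquad\text{and}\qquad\tfrac23\cdot\tfrac34\cdot\tfrac23\cdot\tfrac34=\tfrac14 .$$

Let $S$ be the set of $n\ge1$ such that the $n$-th tour is low. This tour sends probability $4^{-(n-1)}\cdot\frac45\cdot\frac12$ into $Q_2$ if $n\in S$, and none otherwise. The total is $\frac85[\![S]\!]$, so $c=[\![S]\!]$ by (L4).

If $\sigma$ is finite-memory, the sequence of vertices and memory states along $h_0,h_1,\dots$ is ultimately periodic. Then so are the sequence of types of moves and the set $S$.

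*Proof of Part 2.* Fix a solution of (L1). On the $n$-th traversal of the cycle, use the exit probabilities of the low tour in Table 2 if $n\in S$, and those of the high tour otherwise. After an exit of positive probability into $Q_j$, play $\mathrm{sq}(p_j,s_j)$. After an exit of probability zero, play $\mathrm{sq}(1,0)$, which players 1 and 2 both lose. This profile is finite-memory if $S$ is ultimately periodic.

Assign to $\ell_1,\dots,\ell_5$ the points
$$\langle0,0\rangle,\langle0,1\rangle,\langle1,1\rangle,\langle1,1\rangle,\langle1,0\rangle\quad\text{on a low tour,}$$
$$\langle0,0\rangle,\langle0,2\rangle,\langle0,2\rangle,\langle1,2\rangle,\langle1,0\rangle\quad\text{on a high tour.}$$
They satisfy (1), with $d_k=e^{j_k}$ at every move. Since $m_k>0$ and $m_k\to0$, equation (1) has only one bounded solution. These points are therefore the payoffs $z_k$.

The owner of $\ell_j$ is thus indifferent whenever he randomises, and an unused exit would give him 0. The movers in the squares are indifferent as well. Hence $u_i(hv)\le u_i(h)$ whenever $h$ ends in $V_i$.

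It follows that under any deviation of player $i$, from any history, the values $u_i^\sigma$ along the play form a bounded supermartingale. One of players 1 and 2 does not deviate, and exits with probability at least $\frac15$ on every traversal. So a sink is reached almost surely, and there $u_i^\sigma$ equals the gain. No deviation is profitable, and the profile is an SPE.

Finally, (L2) holds because $z_0=\langle0,0\rangle$. Equation (L3) follows from (2) and the equality case of Step 1. Equation (L4) follows from the computation in Step 3. ∎

**Proof of Theorem 7.** *Preparing the system.* For each set unknown $c$, add a fresh copy of (L1)–(L4), with new unknowns $\mu^j_{ab},p_j,s_j$. Then rewrite all equations in the forms
$$z=1,\qquad z=z',\qquad z+z'=z'',\qquad zz'=z'',$$
with distinct unknowns in each equation.

To do so, write each equation as an equality between two sums of monomials with coefficient 1. Multiply both sides by $2^{-k}$, where $2^k$ exceeds the number of monomials, and name all intermediate results. These lie in $[0,1]$. The constants $0$ and $\frac12$ are definable in the four forms, and copies make the unknowns distinct.

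*The arena.* Take one square for each unknown, one square for each multiplication, and one ladder for each set unknown. Let $\nu$ be the number of these *components*. Add $\nu$ further components, each a single *padding sink* won by players $0,1,2,3$. Put $N=2\nu$. Player 0 owns the padding sinks and the initial vertex, which has an edge to each component.

For a set $B$ of sinks of one component, let $\mu(B)$ be its probability conditional on entering that component. Let $\overline B$ be its complement among the sinks of the component. For an unknown $z$, let $A_z$ be the set $\{t_{11},t_{10}\}$ in its square, and put $A=A_\eta$. We impose the following *requirements*.

- Each linear equation holds when every $z$ is replaced by $\mu(A_z)$.
- In the square of a multiplication $zz'=z''$, the sets $\{t_{11},t_{10}\}$, $\{t_{11},t_{01}\}$ and $\{t_{11}\}$ have conditional probabilities $\mu(A_z)$, $\mu(A_{z'})$ and $\mu(A_{z''})$.
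- Each sink of a ladder has conditional probability $\mu(A_z)$, where $z$ is the corresponding unknown $\mu^j_{ab}$.

When a sink is reached almost surely, $\mu(\overline B)=1-\mu(B)$. Each requirement then consists of equations
$$\mu(B_1)+\dots+\mu(B_r)=1,\tag{4}$$
with $B_1,\dots,B_r$ in different components that are not padding sinks. For example, $z+z'=z''$ becomes $\mu(A_z)+\mu(A_{z'})+\mu(\overline{A_{z''}})=1$.

*The observers.* There are three kinds.

- For each set of $\nu$ components, one observer wins at all their sinks.
- For each equation (4), one observer wins on $B_1\cup\dots\cup B_r$ and at $\nu-1$ padding sinks.
- Each of these observers has a partner who wins at exactly the other sinks.

This gives Part 1.

*Part 3.* Let $\sigma$ be a fair weak NE, and let $\delta$ be the probability of reaching no sink. The payoffs of two partners add up to $1-\delta$ or $1+\delta$, depending on the convention. So $\delta=0$.

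Every set of $\nu$ components has probability $\frac12$. Exchanging one component for another shows that each has probability $1/N$. The observer of an equation (4) then receives
$$\frac{\mu(B_1)+\dots+\mu(B_r)+\nu-1}{2\nu},$$
which is $\frac12$ exactly when (4) holds. So all requirements hold.

Put $z=\mu(A_z)$ for every unknown $z$. These values satisfy the linear equations, and they satisfy the multiplications by Example 3. In particular, the distribution in each ladder satisfies (L1)–(L4). By Lemma 8(1), each set unknown has the form $[\![S]\!]$, with $S$ ultimately periodic if $\sigma$ is finite-memory. The probability of $A$ is $\eta/N$.

*Part 2.* Given a solution, play in each ladder the SPE of Lemma 8(2). This supplies values for the added unknowns. Play $\mathrm{sq}(z,0)$ in the square of each unknown $z$, and $\mathrm{sq}(z,z')$ in the square of each multiplication $zz'=z''$. Let player 0 choose a component uniformly.

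The profile is an SPE in each component, and player 0 wins almost surely. So it is an SPE of the whole game. All requirements hold, so it is fair. The padding sinks give players $0,1,2,3$ at least $\frac12$, and $A$ has probability $\eta/N$. Only the ladders need memory. ∎

## 4 Complexity of the constraint problem

We first settle Boolean thresholds. We then state the undecidability theorem and derive it from Theorem 7 and two lemmas on Cantor systems.

**Boolean thresholds.**

**Corollary 9.** *For thresholds in $\{0,1\}$, the constraint problem has the same answer for randomised and for pure NEs (resp. weak SPEs, SPEs).*

*Proof.* If an equilibrium meets such thresholds, almost every play meets them. By Theorem 5, one of these plays is the outcome of a pure equilibrium. Conversely, a pure equilibrium also resists mixtures of pure deviations. ∎

The complexity results of [5, 4, 16] therefore hold unchanged for randomised strategies and Boolean thresholds.

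**Fractional thresholds.**

**Theorem 10.** *Fix a classical class of objectives and one of the notions NE, weak SPE and SPE. For randomised strategies:*

1. *The constraint problem is not recursively enumerable, even when $x=(\frac12,\dots,\frac12)$, $y\in\{\frac12,1\}^\Pi$, and only four players own vertices. For every class other than Safety, one can take $y=(1,\dots,1)$.*
2. *There is a fixed game for which the set of rational thresholds with a positive answer is not recursively enumerable.*
3. *For finite-memory equilibria, the problem is undecidable under the restrictions of Part 1.*

Fix a deterministic one-tape Turing machine $\mathcal M$ whose halting problem on inputs $1^m$ is undecidable.

**Lemma 11.** *There is a Cantor system with an unknown $\eta$ such that, for every $m\ge0$, it has a solution with $\eta=4^{-(m+1)}$ if and only if $\mathcal M$ does not halt on $1^m$.*

**Lemma 12.** *From a polynomial $D$ with integer coefficients one can compute a Cantor system that has a periodic solution if and only if $D$ has a root in the natural numbers.*

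**Computing with Cantor systems.** Both proofs use the following fact.

> (∗) If two sequences of digits in $\{0,1,2\}$ first differ at position $k$, the numbers they represent in base 4 differ by at least $4^{-k}-2\sum_{j>k}4^{-j}=4^{-k}/3$.

Hence $[\![A]\!]+[\![B]\!]=[\![C]\!]$ says exactly that $C$ is the disjoint union $A\sqcup B$. Complements are defined by $[\![A]\!]+[\![B]\!]=\frac13$. We have $I=A\cap B$ if and only if $A=I\sqcup A'$, $B=I\sqcup B'$ and $C=A\sqcup B'$ for some $A',B',C$.

The shift $B=A+1$ is defined by $4[\![B]\!]=[\![A]\!]$. The shift $B=A-1=\{k\ge1:k+1\in A\}$ is defined by $B+1=A\setminus\{1\}$, where $[\![\{1\}]\!]=\frac14$.

We may therefore use equations between Boolean combinations of shifted sets. The auxiliary sets are ultimately periodic whenever the given ones are.

*Proof of Lemma 11.* View the configurations of $\mathcal M$ on input $1^m$ as maps $c_n:\mathbb Z\to\Delta$, where the letter in the scanned cell also records the state. Let $\square$ be the blank. We may assume the following.

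- The head never moves left of cell 1, and a halting configuration repeats forever.
- Initially $c_0(1)=\triangleright$, an end marker carrying the initial state, and $c_0(i)=1$ for $2\le i\le m+1$. All other cells are blank.

There is a local rule $f$, with $f(\square,\square,\square)=\square$, such that $c_{n+1}(i)=f(c_n(i-1),c_n(i),c_n(i+1))$.

Let $\eta=4^{-(m+1)}$ and $T_n=2^n(2m+2)$, so that $\eta^2=4^{-T_0}\le\frac1{16}$. Call the interval $[T_n,T_{n+1})$ *block $n$*. The configuration $c_n$ is blank outside $[1,m+n+1]\subseteq[1,T_n/2]$. We store $c_n$ in block $n$ and copy it to the next block by a multiplication. None of the equations below depends on $m$.

*Defining the blocks.* Consider the equations
$$[\![M]\!]=\eta^2+[\![M']\!],\qquad[\![M]\!]^2=[\![M']\!]+2[\![Y]\!],\qquad M'\cap Y=\emptyset.$$
They hold for $M=\{T_n:n\ge0\}$, $M'=\{T_n:n\ge1\}$ and $Y=\{T_n+T_{n'}:n<n'\}$.

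This is the only solution. Indeed, every solution satisfies $[\![M]\!]\le\eta^2+[\![M]\!]^2\le\frac1{16}+\frac13[\![M]\!]$, so $[\![M]\!]\le\frac3{32}$. Suppose that the pairs $(M',Y)$ of two solutions first differ at position $k$. By (∗), the right sides of the second equation differ by at least $4^{-k}/3$. The left sides differ by at most $\frac43\,4^{-k}\cdot\frac3{16}=4^{-k}/4$, a contradiction.

With $\triangle$ for symmetric difference, the equations $B_0=(B_0+1)\triangle M$ and $B_1=(B_1+1)\triangle M'$ now define the union $B_0$ of the even blocks and the union $B_1$ of the odd blocks.

*Defining the computation.* Take two families $(X_a)$ and $(X'_a)$, indexed by the non-blank letters, each consisting of pairwise disjoint sets. They encode words $\xi$ and $\xi'$, which are blank at all other positions, including 0.

Define sets $I_a$ by $[\![I_\triangleright]\!]=\eta^2/4$, $[\![I_1]\!]=\eta^2(\frac14-\eta)/3$, and $I_a=\emptyset$ for the other letters. They encode $c_0$ shifted by $T_0$. For every $a\ne\square$ and $r\in\{0,1\}$, take new sets $U_{a,r},W_{a,r}$ and require:

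- (a) $X_a=I_a\cup\{k\ge1:f(\xi'(k-1),\xi'(k),\xi'(k+1))=a\}$;
- (b) $[\![M\cap B_r]\!]\cdot[\![X_a\cap B_r]\!]=[\![U_{a,r}]\!]+2[\![W_{a,r}]\!]$ and $W_{a,r}\cap B_{1-r}=\emptyset$;
- (c) $X'_a=\bigl((U_{a,0}\cap B_1)\cup(U_{a,1}\cap B_0)\bigr)\setminus M$;
- (d) $X_a=\emptyset$ if $a$ carries the halting state.

The right side of (a) is a Boolean combination of shifted sets, so this is a Cantor system.

The *intended* words are given by $\xi(T_n+i)=c_n(i)$ on block $n$ and $\xi'(T_{n+1}+i)=c_n(i)$ on block $n+1$. They are blank elsewhere. They satisfy (a), since the intended $\xi'$ is blank at both ends of every block.

By the *digits* of a number in $[0,1)$ we mean its base-4 expansion that does not end in $333\ldots$

*Claim.* Let $r=n\bmod2$, and suppose that $\xi$ is as intended below $T_{n+1}$. Then, on block $n+1$, the digit of the product in (b) at position $T_{n+1}+i$ is 1 if $c_n(i)=a$, and 0 otherwise.

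To see this, expand the product as a sum of terms $4^{-(T_j+k)}$. Here $k\in X_a$ lies in some block $j'$, and $j\equiv j'\equiv n\pmod2$.

- The terms with $j=j'=n$ give exactly the announced digits, since $2T_n=T_{n+1}$.
- The other terms with $j,j'\le n$ have $T_j+k\le T_j+\frac32T_{j'}\le\frac74T_n<T_{n+1}$. Their sum is an integer multiple of $4^{-(T_{n+1}-1)}$.
- The terms with $j\ge n+2$ or $j'\ge n+2$ add up to at most $2\cdot\frac13\cdot\frac43\,4^{-T_{n+2}}<4^{-T_{n+2}}$.

The last two groups do not affect the digits on block $n+1$, which proves the claim. Note also that for $r=1$ the product is less than $4^{-T_1}$, so its digits on block 0 vanish.

If $\mathcal M$ does not halt, take the intended words and read $U_{a,r},W_{a,r}$ off the digits of the products. By the claim, (a)–(d) hold.

Conversely, take any solution. The expansion on the right of (b) uses only 0 and 1 on the infinite set $B_{1-r}$, so it gives the digits of the product. By (c), $\xi'$ is blank on $M$ and below $T_1$. It is thus as intended on $[1,T_1]$.

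Suppose that $\xi'$ is as intended on $[1,T_{n+1}]$. By (a), $\xi$ is as intended below $T_{n+1}$. By the claim and (c), $\xi'$ is then as intended on $[1,T_{n+2}]$. By induction both words are the intended ones, and (d) says that $\mathcal M$ does not halt. ∎

*Proof of Lemma 12.* Let $D$ have degree $d$ and $r$ variables. Take sets $K$ and $U_j,W_j$ for $0\le j\le r$, and require $K-1\subseteq K$ and $U_j,W_j\subseteq K$. With further unknowns $\theta,z_j,w$, require
$$\theta=1-3[\![K]\!],\qquad z_j=[\![U_j]\!]+2[\![W_j]\!],\qquad 2z_0^2-1=4\theta(2w-1).$$
Finally, require that the polynomial $\theta^dD(z_1/\theta,\dots,z_r/\theta)$ vanish.

The set $K$ is an initial segment. In a periodic solution $z_0$ is rational, so $2z_0^2\ne1$ and $\theta\ne0$. Hence $K=\{1,\dots,n\}$ and $\theta=4^{-n}$ for some $n\ge0$. The numbers $z_1/\theta,\dots,z_r/\theta$ are then natural numbers and form a root of $D$.

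Conversely, let $(n_1,\dots,n_r)$ be a root, and choose $n$ with $4^n>\max_jn_j$. Take $K=\{1,\dots,n\}$, $z_j=n_j4^{-n}$ for $j\ge1$, and $z_0=\lfloor4^n/\sqrt2\rfloor4^{-n}$. The digits of these numbers give finite sets $U_j,W_j\subseteq K$. Since $|2z_0^2-1|\le4\theta$, a suitable $w\in[0,1]$ exists. ∎

**Proof of Theorem 10.** Theorem 7 builds SPEs from solutions, and solutions from weak NEs. It therefore applies to each of the three notions. Choose the convention for terminal games that matches the class of objectives.

*Part 1.* Add the equation $\eta=4^{-(m+1)}$ to the system of Lemma 11 and apply Theorem 7. Let $x_i=\frac12$ for all players. Let $y_i=\frac12$ for observers and $y_i=1$ for the others. An equilibrium within these thresholds exists if and only if $\mathcal M$ does not halt on $1^m$. The set of such $m$ is not recursively enumerable.

For classes other than Safety, the payoffs of two partners add up to at most 1. The lower thresholds then already force fairness, so we can take $y=(1,\dots,1)$.

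*Part 2.* Apply Theorem 7 to the system of Lemma 11 itself, and add one more observer who wins on $A$. This game does not depend on $m$. Set both thresholds of the new observer to $4^{-(m+1)}/N$, and the others as in Part 1. The answer is again positive if and only if $\mathcal M$ does not halt on $1^m$.

*Part 3.* Apply Theorem 7 to the system of Lemma 12, with any unknown as $\eta$, and use the thresholds of Part 1. A finite-memory equilibrium within the thresholds exists if and only if $D$ has a root in the natural numbers. The existence of such a root is undecidable by the Davis–Putnam–Robinson–Matiyasevich theorem [14]. ∎

## 5 Conclusion and future work

In deterministic turn-based games with ω-regular Boolean objectives, randomisation leaves the constraint problem unchanged for thresholds 0 and 1. It makes the problem undecidable once the threshold 1/2 is allowed. This holds for NEs, weak SPEs and SPEs, and already when the objectives only concern which sink is reached.

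Three questions remain. First, our games have four moving players but many observers, and we do not know the least total number of players that gives undecidability. Second, Lemma 8 uses an exact equality, so the proof does not show that equilibrium payoffs are hard to approximate. Third, we have shown that the problem is not recursively enumerable, but we have not determined its exact degree of undecidability.

## References

[1] M. Alluwaym, J. C. A. Main, S. Schewe. Simple Nash equilibria for qualitative multiplayer games. arXiv:2607.07151, 2026. (Existence of memoryless randomised SPEs in the same model.)

[2] R. J. Aumann, S. Hart. Bi-convexity and bi-martingales. *Israel J. Math.* 54, 1986.

[3] P. Bouyer, N. Markey, D. Stan. Mixed Nash equilibria in concurrent terminal-reward games. FSTTCS 2014.

[4] L. Brice, J.-F. Raskin, M. van den Bogaard. On the complexity of SPEs in parity games. CSL 2022.

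[5] T. Brihaye, V. Bruyère, A. Goeminne, J.-F. Raskin. Constrained existence problem for weak subgame perfect equilibria with ω-regular Boolean objectives. GandALF 2018. Full version: arXiv:1806.05544.

[6] T. Brihaye, V. Bruyère, N. Meunier, J.-F. Raskin. Weak subgame perfect equilibria and their application to quantitative reachability. CSL 2015.

[7] V. Bruyère, C. Grandmont, N. Meunier, J.-F. Raskin. Subgame perfection in graph games with ω-recognizable preference relations. arXiv:2609.22906, 2026.

[8] A. Das, S. N. Krishna, L. Manasa, A. Trivedi, D. Wojtczak. On pure Nash equilibria in stochastic games. TAMC 2015.

[9] J. Flesch, A. Predtetchinski. A characterization of subgame-perfect equilibrium plays in Borel games of perfect information. *Math. Oper. Res.* 42, 2017.

[10] A. Fornasiero, P. Hieronymi, C. Miller. A dichotomy for expansions of the real field. *Proc. Amer. Math. Soc.* 141, 2013.

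[11] K. A. Hansen, S. C. Sølvsten. ∃ℝ-completeness of stationary Nash equilibria in perfect information stochastic games. MFCS 2020. arXiv:2006.08314.

[12] J. P. Jones, Y. V. Matiyasevich. Register machine proof of the theorem on exponential Diophantine representation of enumerable sets. *J. Symbolic Logic* 49, 1984.

[13] D. A. Martin. Borel determinacy. *Ann. of Math.* 102, 1975.

[14] Y. V. Matiyasevich. *Hilbert's Tenth Problem.* MIT Press, 1993.

[15] M. Ummels. Rational behaviour and strategy construction in infinite multiplayer games. FSTTCS 2006.

[16] M. Ummels. The complexity of Nash equilibria in infinite multiplayer games. FoSSaCS 2008.

[17] M. Ummels. *Stochastic Multiplayer Games: Theory and Algorithms.* PhD thesis, RWTH Aachen, 2010.

[18] M. Ummels, D. Wojtczak. The complexity of Nash equilibria in stochastic multiplayer games. *Log. Methods Comput. Sci.* 7(3), 2011.

[19] M. Ummels, D. Wojtczak. The complexity of Nash equilibria in limit-average games. CONCUR 2011. arXiv:1109.6220.
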